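\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ela}{\ell_{\alpha}}
\newcommand{\wa}{w_{\alpha}}
\newcommand{\mathH}{\mathbb{H}}
\newcommand{\mathR}{\mathbb{R}}
\newcommand{\mathZ}{\mathbb{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thrm}{Theorem}

\title[Weil-Petersson sectional curvatures]{A short proof of Wolpert's bound for Weil-Petersson sectional curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolpert showed that the Weil-Petersson sectional curvatures at a hyperbolic surface are at most $-C\sigma^7$, where $\sigma$ is the product of the lengths of the short geodesics. We give a short proof. The main term of the curvature is the integral of a Green's function against a nonnegative density, and the mass of the density is a Gram determinant. A single term of the series for the Green's function then gives the bound with exponent four. The maximum principle lowers the exponent to three, the value that Wolpert expected.
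\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be a hyperbolic surface of genus $g$ with $n$ punctures, regarded as a point of the Teichm\"{u}ller space $\mathcal T$ with its Weil-Petersson metric. Write $K$ for the sectional curvature of a real tangent $2$-plane at $R$, and $\sigma$ for the product of the lengths of the short geodesics of $R$.

Tromba \cite{Tr} and Wolpert \cite{Wchern} proved that $K$ is negative. Lower bounds in terms of the systole are given in \cite{Teo,Wcurv,BrWu}. Huang \cite{Hua} found that $K$ can tend to zero as the surface degenerates, and Wolpert \cite{Wcurv} classified the asymptotically flat subspaces.

In \cite[Theorem 5]{Wrate} Wolpert bounded the rate of vanishing. He proved that $K\le -C^*\sigma^7$, for a positive constant depending only on $(g,n)$, and stated the expectation that the best exponent is three. His proof has two parts. The curvature is expressed through a Green's function $G$, and a count of twisted arcs, based on Dehn's coordinates, bounds $G$ below by a multiple of $\sigma^3$ away from the cusps. He then uses integral and pointwise estimates for products of Beltrami differentials to show that the H\"{o}lder inequalities in the proof of negativity cannot all be close to equalities. The second part raises the exponent from three to seven.

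We replace the second part with one observation. Up to a term of favorable sign, $-2K$ is the integral over $R\times R$ of $G$ against a nonnegative density. The total mass of the density is the Gram determinant of an orthonormal basis of the $2$-plane, and so equals one. For a closed surface this gives $K\le-\frac12\inf G$ at once. For a punctured surface, discarding the cusps loses at most two percent of the mass. Since no power of $\sigma$ is lost in this step, the first part can also be dropped: it suffices to bound $G$ by one term of its series. We obtain the following, where $R_0$ is the complement of the cusp regions of unit area.

\begin{thrm}
Every Weil-Petersson sectional curvature at $R$ satisfies
\[
K\,\le\,-\tfrac1{20}\sech^2(\diam R_0)\,\le\,-C\sigma^4,
\]
and also $K\le -C'\sigma^3$, for positive constants $C,C'$ depending only on $(g,n)$.
\end{thrm}

Since $\sigma$ is bounded above, the displayed inequality already contains Wolpert's theorem. It is proved in Sections 2--4 from three classical facts: the collar theorem, the series for $G$ and the formula for the curvature tensor. The exponent three is a supplement, proved in the final section. No result of \cite{Wrate} is used.

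Several of the ideas are borrowed. Truncating the cusps and bounding $G$ from below on the remainder are taken from \cite{Wrate}. Writing the curvature as a double integral and using the symmetry of $G$ is the method of Wu's proof that the curvature operator is nonpositive \cite[\S 3]{Wu}, which builds on the work of Liu, Sun and Yau \cite{LSY}. Schumacher \cite[\S 3]{Sch} used a lower bound for a resolvent kernel in terms of the diameter to obtain effective positivity for families of compact K\"{a}hler-Einstein manifolds. What we add is the evaluation of the mass of the density, which turns the sign argument directly into an estimate.

\section{Preliminaries.}

Throughout, $R=\mathH/\Gamma$ is complete, with $\Gamma\subset PSL(2;\mathR)$ and $3g-3+n\ge1$. Its area is $2\pi(2g-2+n)$. We write $dA$ for the area element, $d$ for distance on $R$ and $d_{\mathH}$ for distance on the upper half plane. Diameters are measured with $d$. A simple closed geodesic $\alpha$ is \emph{short} if its length satisfies $\ela\le 2\arcsinh 1$; note that then $\ela<2$. We set $\sigma=\prod\ela$, the product over the short geodesics, with the empty product equal to one. We use the collar theorem in the following form.

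\begin{proposition}\label{collar}\textup{\cite[Theorems 4.1.1, 4.1.6 and 4.4.6]{Bus}}
There are at most $3g-3+n$ short geodesics. For a short geodesic $\alpha$, define $\wa$ by $\sinh\wa\sinh(\ela/2)=1$. The collar $\{d(\,\cdot\,,\alpha)\le\wa\}$ is isometric to $[-\wa,\wa]\times\mathR/\mathZ$ with the metric $dr^2+\ela^2\cosh^2r\,dt^2$. Each puncture has a neighborhood isometric to the quotient of $\{z=x+iy\in\mathH\mid y\ge1/2\}$ by $z\mapsto z+1$. The collars and these cusp neighborhoods are pairwise disjoint, and outside their union the injectivity radius is at least $\arcsinh 1$.
\end{proposition}

In particular $\sigma\le 2^{3g-3+n}$. Choosing a smaller cutoff in the definition of short only changes $\sigma$ by a factor bounded above and below in terms of the cutoff and $(g,n)$, so the choice does not affect the results. From $\sinh\wa\le2/\ela$ we have
\begin{equation}\label{width}
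e^{\wa}\,\le\,1+2\sinh\wa\,\le\,6/\ela.
\end{equation}

Let $R_0$ be the surface $R$ with the region $\{y>1\}$ removed from each cusp neighborhood. It is compact and connected, and $R_0=R$ if $n=0$. Our first lemma is the standard estimate for its diameter.

\begin{lemma}\label{chain}
Let $N=8(2g-2+n)+n$. Any two points of $R_0$ are joined by a finite sequence of points, consisting of at most $N$ steps of distance at most $2$ and, for each collar, at most one step between two points of that collar. Consequently
\[
\diam R_0\,\le\,2\log(1/\sigma)+C_1,
\]
with $C_1$ depending only on $(g,n)$.
\end{lemma}
\begin{proof}
Outside the collars and cusp neighborhoods, choose a maximal set of points at mutual distance at least $1$. The open discs of radius $1/2$ about the points are embedded and disjoint, and each has area at least $\pi/4$. So there are at most $8(2g-2+n)$ points. The closed balls of radius $1$ about the points, together with the $n$ bands $\{1/2\le y\le1\}$, form at most $N$ closed sets of diameter at most $2$. These sets and the collars cover $R_0$. Since $R_0$ is connected, any two of its points are joined by a chain of distinct members of this finite closed cover, with consecutive members intersecting. Choosing a point in each intersection gives the sequence.

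A step in the $\alpha$ collar has distance at most $2\wa+\ela/2$, as is seen by passing through $\alpha$. By \eqref{width} this is at most $2\log(6/\ela)+1$. Summing over the steps gives the diameter bound.
\end{proof}

A tangent vector to $\mathcal T$ at $R$ is a harmonic Beltrami differential $\mu=\overline{\varphi}(ds^2)^{-1}$, where $ds^2$ is the hyperbolic metric and $\varphi$ is a holomorphic quadratic differential with at most simple poles at the punctures. For two such differentials, $\mu\overline{\nu}$ is a bounded function on $R$. Our second lemma says that little of the norm of $\mu$ lies in the cusps.

\begin{lemma}\label{cusp}
A harmonic Beltrami differential satisfies
\[
\int_{R\setminus R_0}|\mu|^2\,dA\,\le\,\frac1{100}\int_R|\mu|^2\,dA.
\]
\end{lemma}
\begin{proof}
In a cusp neighborhood $\varphi=\sum_{k\ge1}a_ke^{2\pi ikz}dz^2$ and $dA=y^{-2}dx\,dy$. By Parseval's formula
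\[
m(y)\,:=\,\int_0^1|\mu|^2y^{-2}\,dx\,=\,y^2\sum_{k\ge1}|a_k|^2e^{-4\pi ky}.
\]
Hence $m(y+1/2)\le4e^{-2\pi}m(y)$ for $y\ge1/2$, and $4e^{-2\pi}<1/100$. Integrate over $y\ge1/2$ and sum over the disjoint cusp neighborhoods.
\end{proof}

\section{The Green's function.}

Let $D$ be the Laplace-Beltrami operator of $R$, with the sign convention $D\le0$. The operator $\Delta=-2(D-2)^{-1}$ is then self-adjoint and nonnegative on $L^2(R)$. Its integral kernel is given by the classical series
\begin{equation}\label{series}
G(p,q)\,=\,\frac1\pi\sum_{\gamma\in\Gamma}Q_1\big(\cosh d_{\mathH}(p,\gamma q)\big),
\end{equation}
where points are identified with their lifts and
\[
Q_1(\xi)\,=\,\frac \xi2\log\frac{\xi+1}{\xi-1}-1\,=\,\frac1{3\xi^2}+\frac1{5\xi^4}+\cdots
\]
is the Legendre function; see \cite[\S 1]{Fay} or \cite[Chapters 1 and 5]{Iwa}. The kernel is positive and symmetric, and $\int_RG(p,q)\,dA(q)=1$. So for bounded functions $\phi,\psi$ the integral
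\[
(\phi,\psi)\,=\,\int_R\int_RG(p,q)\,\phi(p)\,\psi(q)\,dA\,dA
\]
converges absolutely. It defines a symmetric complex bilinear pairing, with $(\phi,\phi)\ge0$ for $\phi$ real.

Keeping only the term of \eqref{series} for a closest pair of lifts, and using $Q_1(\xi)\ge1/(3\xi^2)$, we find that
\begin{equation}\label{oneterm}
G(p,q)\,\ge\,\frac1{3\pi}\sech^2d(p,q).
\end{equation}

\section{Bounding the sectional curvature.}

The Weil-Petersson Hermitian form is $\langle\mu,\nu\rangle=\int_R\mu\overline\nu\,dA$. As in \cite{Wrate}, the Riemannian metric is normalized to be $2\Re\langle\ ,\ \rangle$. The Tromba-Wolpert formula for the curvature tensor is
\[
R_{a\bar bc\bar e}\,=\,(\mu_a\overline{\mu_b},\mu_c\overline{\mu_e})+(\mu_a\overline{\mu_e},\mu_c\overline{\mu_b});
\]
see \cite[Theorem 4.2]{Wchern}, and \cite{Wcurv} for the setting with punctures. Every real tangent $2$-plane has a basis $\mu_1,\mu_2$ with
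\begin{equation}\label{basis}
\langle\mu_1,\mu_1\rangle=\langle\mu_2,\mu_2\rangle=1\quad\mbox{and}\quad\Re\langle\mu_1,\mu_2\rangle=0.
\end{equation}
For such a basis, Bochner's formula \cite{Boch} for the sectional curvature of a K\"{a}hler metric reads
\[
4K\,=\,R_{1\bar21\bar2}+R_{2\bar12\bar1}-R_{1\bar22\bar1}-R_{2\bar11\bar2}.
\]
Write $\mu_1\overline{\mu_2}=f+ih$ with $f$ and $h$ real. Then
\begin{gather*}
R_{1\bar21\bar2}+R_{2\bar12\bar1}\,=\,4(f,f)-4(h,h),\\
R_{1\bar22\bar1}\,=\,R_{2\bar11\bar2}\,=\,(f,f)+(h,h)+(|\mu_1|^2,|\mu_2|^2),
\end{gather*}
and therefore
\begin{equation}\label{Kform}
-2K\,=\,(|\mu_1|^2,|\mu_2|^2)-(f,f)+3(h,h).
\end{equation}
The next proposition is the main step.

\begin{proposition}\label{key}
Every sectional curvature at $R$ satisfies
\[
K\,\le\,-\frac{49}{100}\,\inf_{R_0\times R_0}G.
\]
\end{proposition}
\begin{proof}
Define a function on $R\times R$ by
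\[
W(p,q)\,=\,\tfrac12\big(|\mu_1(p)|^2|\mu_2(q)|^2+|\mu_2(p)|^2|\mu_1(q)|^2\big)-f(p)f(q).
\]
Since $|f|\le|\mu_1||\mu_2|$, the inequality of arithmetic and geometric means gives $W\ge0$. By \eqref{Kform}, the symmetry of $G$ and $(h,h)\ge0$, we have
\[
-2K\,\ge\,\int_R\int_RG\,W\,dA\,dA\,\ge\,\Big(\inf_{R_0\times R_0}G\Big)\int_{R_0}\int_{R_0}W\,dA\,dA.
\]
The last integral is the Gram determinant
\[
\int_{R_0}|\mu_1|^2\,dA\int_{R_0}|\mu_2|^2\,dA\,-\,\Big(\int_{R_0}f\,dA\Big)^2.
\]
By \eqref{basis} and Lemma \ref{cusp}, each $\int_{R_0}|\mu_j|^2\,dA$ is at least $99/100$. Also $\int_Rf\,dA=0$, so
\[
\Big|\int_{R_0}f\,dA\Big|\,=\,\Big|\int_{R\setminus R_0}f\,dA\Big|\,\le\,\frac12\int_{R\setminus R_0}\big(|\mu_1|^2+|\mu_2|^2\big)\,dA\,\le\,\frac1{100}.
\]
The determinant is thus at least $(99/100)^2-(1/100)^2=98/100$.
\end{proof}

Wolpert's theorem follows.

\begin{theorem}\label{main}
There are positive constants $C,C^*$, depending only on $(g,n)$, such that every sectional curvature at $R$ satisfies
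\[
K\,\le\,-\tfrac1{20}\sech^2(\diam R_0)\,\le\,-C\sigma^4\,\le\,-C^*\sigma^7.
\]
\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{key} combined with \eqref{oneterm}, since $49/(300\pi)>1/20$. For the second, Lemma \ref{chain} gives
\[
\sech^2(\diam R_0)\,\ge\,e^{-2\diam R_0}\,\ge\,e^{-2C_1}\sigma^4.
\]
The third holds because $\sigma\le2^{3g-3+n}$.
\end{proof}

\section{Lowering the exponent to three.}

The one-term bound \eqref{oneterm} charges a factor $\ela^4$ for crossing a collar, whereas the full series only loses $\ela^3$. This was shown in \cite[Proposition 3 and Corollary 4]{Wrate} by counting arcs. We give an independent proof by a standard comparison argument.

Fix $q\in R_0$ and define a function on $R$ by
\[
u(p)\,=\,\sum_{\gamma\in\Gamma}\sech^2d_{\mathH}(p,\gamma q).
\]
Then $u(q)\ge1$, and $G(p,q)\ge u(p)/(3\pi)$ by \eqref{series}. A summand has the form $v=\xi^{-2}$, where $\xi=\cosh d_{\mathH}(\,\cdot\,,\gamma q)$ is smooth and satisfies $|\nabla\xi|^2=\xi^2-1$ and $\operatorname{Hess}\xi=\xi\,ds^2$. Hence
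\[
|\nabla v|\le2v,\qquad Dv=2v-6v^2,\qquad|\operatorname{Hess}v|=O(v).
\]
The number of orbit points within distance $T$ of a point is $O(e^T)$, so the series converges locally in $C^2$. It follows that $|\nabla\log u|\le2$ and $Du\le2u$. The gradient bound gives
\begin{equation}\label{harnack}
u(p)\,\ge\,e^{-2d(p,p')}u(p')\qquad\mbox{for all }p,p'\in R.
\end{equation}
The differential inequality gives a better estimate on the way into a collar.

\begin{lemma}\label{cross}
If $p$ and $p'$ lie in the collar about a short geodesic $\alpha$, then $u(p)\ge e^{-8}(\ela/6)^3u(p')$.
\end{lemma}
\begin{proof}
We first find a point $p''$ of the collar with
\begin{equation}\label{inward}
|r(p'')|\le1\quad\mbox{and}\quad u(p'')\,\ge\,e^{-\wa-4}u(p').
\end{equation}
Set $a=r(p')$; by symmetry we may assume that $a\ge0$. If $a\le1$, take $p''=p'$. Suppose that $a>1$. The circle $\{r=a\}$ has length at most $\ela\cosh\wa\le\ela+2<4$, so $u\ge e^{-4}u(p')$ on the circle by \eqref{harnack}. On functions of $r$ the Laplacian is $\partial_r^2+\tanh r\,\partial_r$, and so $D\sinh r=2\sinh r$. The function
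\[
b\,=\,u-e^{-4}u(p')\,\frac{\sinh r}{\sinh a}
\]
therefore satisfies $Db\le2b$ on the annulus $\{0\le r\le a\}$, and it is nonnegative on both boundary circles. At a negative interior minimum we would have $Db\ge0>2b$. Hence $b\ge0$ on the annulus. Since $\sinh1/\sinh a\ge e^{-\wa}$, any point $p''$ with $r=1$ satisfies \eqref{inward}.

Now $d(p,p'')\le\wa+1+\ela/2\le\wa+2$. Combining \eqref{harnack} and \eqref{inward} gives $u(p)\ge e^{-3\wa-8}u(p')$, and \eqref{width} completes the proof.
\end{proof}

\begin{theorem}\label{three}
There is a positive constant $C'$, depending only on $(g,n)$, such that every sectional curvature at $R$ satisfies $K\le-C'\sigma^3$.
\end{theorem}
\begin{proof}
Join $q$ to a point $p\in R_0$ by the sequence of Lemma \ref{chain}. Apply \eqref{harnack} to the steps of distance at most $2$ and Lemma \ref{cross} to the steps in collars. Each factor $e^{-8}(\ela/6)^3$ is less than one, so we may also include the factors for the collars that are not used. Since $u(q)\ge1$, we find that
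\[
3\pi\,G(p,q)\,\ge\,u(p)\,\ge\,e^{-4N}\big(e^{-8}6^{-3}\big)^{3g-3+n}\sigma^3.
\]
The points $p,q\in R_0$ are arbitrary, and Proposition \ref{key} gives the conclusion.
\end{proof}

Theorem \ref{three} is the upper bound expected in \cite{Wrate}. We do not prove here that the exponent three is the smallest possible; the examples of \cite[\S 6]{Wrate} are evidence that it is.

\end{document}
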